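\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{op}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\U}{\mathcal U}

\title{Wandering Fatou components of H\'enon maps of degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper shows that, for every $d\ge4$, there is a non-empty open set of real H\'enon maps of degree $d$ in which the maps with a wandering Fatou component are dense. The components meet the real plane, and all their points have historic behavior. The earlier examples, due to Berger and Biebler, have degree six and use five parameters. We first give a criterion which needs only four independent homoclinic tangencies. We then verify it near the Chebyshev polynomials, with the Jacobian as the fourth parameter. Degrees two and three remain open.
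\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
By Sullivan's theorem \cite{Su85}, every Fatou component of a rational map in one variable is eventually periodic. Astorg, Buff, Dujardin, Peters and Raissy \cite{ABDPR} showed that this fails for polynomial endomorphisms of $\C^2$. For polynomial automorphisms, the basic examples are the \emph{H\'enon maps}
\[
f(x,y)=(p(x)-by,\ x),\qquad \deg p=d\ge2,\quad b\ne0 .
\]
Whether they can have wandering Fatou components was asked by Bedford and Smillie \cite{BS91}. For the real quadratic family, the existence of wandering domains is a question of van Strien \cite{vS10}; see Ou \cite{Ou20} for a negative answer in an infinitely renormalizable case.

Berger and Biebler \cite{BB23} answered the first question. They found wandering Fatou components for a locally dense set of real H\'enon maps of degree six, by unfolding five homoclinic tangencies with five parameters. To our knowledge no example of lower degree has been given; see \cite{List} for the open problems around their theorem. Up to affine conjugacy, H\'enon maps of degree $d$ depend on $d$ parameters, so a criterion with five independent tangencies cannot apply in degree four.

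For smooth maps there is much more room. Following Colli--Vargas \cite{CV01} and Kiriki--Soma \cite{KS17}, Kiriki, Nakano and Soma \cite{KNS} build wandering domains from a sequence of codes in a horseshoe. Each code has a free middle part, and its two ends are chosen to link it with the neighboring codes across a fold. The folds square the size of the domain, which compensates for the expansion along the codes. The small mismatches between consecutive codes are removed by infinitely many local perturbations.

The purpose of this paper is to carry out this construction with four parameters in place of the local perturbations, and so to reach degree four.

\subsection{A criterion with four tangencies}
Let $\mathcal H_d\subset\R^{d+2}$ be the open set of pairs $t=(p,b)$, where $p$ is a real polynomial of degree $d$ and $b\ne0$. The corresponding map $f_t$ acts on $\R^2$ and on $\C^2$, with Jacobian $b$. Let $K^+\subset\C^2$ be the set of points with bounded forward orbit.

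\begin{dfn}[historic wandering component]
A \emph{historic wandering component} of $f$ is a connected component $\Omega$ of the interior of $K^+$ such that
\begin{enumerate}[(1)]
\item the sets $f^n(\Omega)$, $n\ge0$, are pairwise disjoint, and $\Omega\cap\R^2\neq\emptyset$;
\item for every $z\in\Omega$, the measures $\frac1n\sum_{k<n}\delta_{f^k(z)}$ do not converge.
\end{enumerate}
\end{dfn}

Such an $\Omega$ is a wandering Fatou component. Each component of $\Omega\cap\R^2$ is a wandering domain of the real map, whose points have historic behavior in the sense of \cite{T08}.

Near a quadratic tangency between a stable and an unstable manifold, a defining function of the first, restricted to the second, has a non-degenerate critical point. We call its critical value, as a function of $t$, the \emph{splitting function}. At a parameter of tangency, its differential is well defined up to a non-zero factor.

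\begin{dfn}[independence and strong dissipation]
Finitely many quadratic tangencies are \emph{independent} if the differentials of their splitting functions are linearly independent.

A parameter $t^\circ\in\mathcal H_d$ is \emph{strongly dissipative} if there is $M>1$ such that, for all $t=(p,b)\in\mathcal H_d$ near $t^\circ$, we have $|b|\le M^{-100}$, and $\|Df_t\|\le M$ along every bounded full orbit of $f_t$ in $\R^2$.
\end{dfn}

\begin{mainresult}[Four tangencies suffice]\label{thmA}
Let $t^\circ\in\mathcal H_d$ be strongly dissipative. Suppose that $f_{t^\circ}$ has a real saddle fixed point $P$ with a real transverse homoclinic point and four independent real quadratic homoclinic tangencies. Then every neighborhood of $t^\circ$ contains a non-empty open set $\mathcal O\subset \mathcal H_d$ such that $f_t$ has a historic wandering component for a dense set of $t\in\mathcal O$.
\end{mainresult}

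\subsection{H\'enon maps of degree at least four}
A quartic polynomial has only three critical points. However, when $b\ne0$, one critical point can be reached along two different backward orbits, and the two resulting folds are displaced from each other by an amount of order $b$. This supplies a fourth tangency and leads to our main theorem.

\begin{mainresult}[Wandering components in degree four]\label{thmB}
For every $d\ge4$, there is a non-empty open set $\mathcal O\subset\mathcal H_d$ such that $f_t$ has a historic wandering component for a dense set of $t\in\mathcal O$. In particular, there are polynomial automorphisms of $\C^2$ of degree four, and of degree five, with wandering Fatou components.
\end{mainresult}

\subsection{Further discussions and outline of this paper}
The shape of our codes and the nested domains come from \cite[Lemma 8.1 and Section 9]{KNS} and \cite{CV01}. Using finitely many tangencies in cyclic order, with codes of geometrically growing length, is an idea of \cite{BB23}. The number four results from keeping the four most recent mismatches exactly equal to zero, together with a cancellation between the mismatches of codes four steps apart (Step 3 of Proposition \ref{p_ind}).

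The exponents can be explained informally. Suppose that the $j$th code expands by about $\eta_j^{-1}$, where $\eta_{j+1}=\eta_j^\gamma$. The folds compensate for this if the $j$th mismatch is below $\eta_j^{2/(2-\gamma)}$. With $k$ parameters, that mismatch is eventually disturbed by about $\eta_{j+k}$. So we need $\gamma^k(2-\gamma)>2$, and the cancellation requires $\gamma^{-1}+\gamma^{-k}>1$. Both hold for $k=4$ and $\gamma=4/3$. The first has no solution for $k\le3$, so our argument does not settle the following question.

\begin{op}
Does some H\'enon map of degree two or three have a wandering Fatou component?
\end{op}

Section \ref{S_codes} collects the classical facts on horseshoes that we use. Section \ref{S_tang} produces four robust families of tangencies. Section \ref{S_sel} selects the codes and the parameter, and Section \ref{S_wd} constructs the domains and proves Theorem \ref{thmA}. Section \ref{S_B}, which contains the proof of Theorem \ref{thmB}, can be read independently of Sections \ref{S_codes}--\ref{S_wd}.

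\section{Codes for horseshoes}\label{S_codes}

This section fixes the description of hyperbolic orbits. A \emph{horseshoe} is an infinite, totally disconnected, transitive, locally maximal hyperbolic set in $\R^2$. We write $\D$ for the open unit disk in $\C$. The letter $C$ denotes positive constants which may change from line to line, and $a\asymp a'$ means $C^{-1}a\le a'\le Ca$.

\subsection{Complex charts}
Let $\Lambda$ be a horseshoe of $f_{\hat t}$, with a Markov partition into clopen rectangles. A \emph{word} is an admissible sequence $w=a_0\dots a_n$ of rectangles, and $|w|=n$. We form $ww'$ when the last letter of $w$ is the first letter of $w'$. A \emph{future} $\xi=a_0a_1\dots$ and a \emph{past} $\omega=\dots a_{-1}a_0$ are one-sided admissible sequences.

\begin{lem}\label{l_chart}
Put $\epsilon=10^{-3}$. There are a Markov partition of $\Lambda$, real affine charts $\chi_a$, a ball $\U\subset\C^{d+2}$ centered at $\hat t$, and $\rho\in(0,1)$ with the following properties.
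\begin{enumerate}[\rm(1)]
\item For each word $w=a_0\dots a_n$ with $n\geq1$ there are holomorphic functions $A_w,B_w:\D^2\times\U\to\rho\D$, real at real points. The $f_t$-orbit segments which visit $\chi_{a_0}(\D^2),\dots,\chi_{a_n}(\D^2)$ in turn are exactly those going from
\[
\chi_{a_0}(A_w(x,y,t),y)\quad\text{to}\quad\chi_{a_n}(x,B_w(x,y,t)),\qquad (x,y)\in\D^2.
\]
Any two of them are $C\rho^{\min(k,n-k)}$-close at time $k$.

\item Put $\ell_t(w)=|\partial_xA_w(0,0,t)|$ and $m_t(w)=|\partial_yB_w(0,0,t)|$, or $\ell_t(w)=m_t(w)=1$ if $|w|=0$. Then, uniformly on $\D^2\times\U$,
\begin{gather*}
|\partial_xA_w|\asymp\ell_t(w)\le C\rho^{|w|},\qquad
|\partial_yB_w|\asymp m_t(w)\le C\rho^{|w|},\\
\ell_t(ww')\asymp\ell_t(w)\ell_t(w'),\qquad m_t(w)\asymp|b|^{|w|}\ell_t(w).
\end{gather*}
With $\ell=\ell_{\hat t}$ and $m=m_{\hat t}$, we have $C^{-1}\ell^{1+\epsilon}\le\ell_t\le C\ell^{1-\epsilon}$, and likewise for $m$.

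\item The local stable manifold with future $\xi$ is a graph $x=A_\xi(y,t)$. Any two functions of the form $A_{w\xi}$ or $A_{ww'}(x,\cdot)$ differ by at most $C\ell_t(w)$. If $w$ is the longest common prefix of two distinct futures $\xi,\xi'$, then for real $t$ and $y\in[-\rho,\rho]$,
\[
|A_\xi(y,t)-A_{\xi'}(y,t)|\ge C^{-1}\ell_t(w).
\]
The same holds for the local unstable manifolds $y=B_\omega(x,t)$, with suffixes and $m_t$ in place of prefixes and $\ell_t$.
\end{enumerate}
\end{lem}

\begin{proof}
This is the standard implicit description of a hyperbolic set; see \cite{Ru92,PY09}. We recall the construction. Take an adapted norm and a point $z_a$ in each rectangle. Put $\chi_a(x,y)=z_a+\varrho(xe^{\rm u}+ye^{\rm s})$, where $e^{\rm u},e^{\rm s}$ are unit unstable and stable vectors at $z_a$. Let $\varrho$ be small, and let the mesh of the partition and the radius of $\U$ be much smaller. In these charts each admissible transition is $C^1$-close, on $2\D\times 2\D$, to a hyperbolic diagonal map. The contraction principle gives (1), as well as $A_\xi$ and $B_\omega$.

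The derivative $\partial_xA_w$ is a product of $|w|$ factors, each a Lipschitz function of a point, a tangent direction and $t$. For two segments with the same word, the points and the directions are exponentially close away from the ends. This gives bounded distortion and multiplicativity. Changing $t$ multiplies each factor by $1+O(|t-\hat t|)$, which gives the inequalities with $\epsilon$ once $\U$ is small. The Jacobian of $f_t^{|w|}$ in the charts is $\partial_yB_w/\partial_xA_w$, which gives the formula for $m_t$.

The upper bound in (3) holds because each of the functions has the form $A_w(\tilde x,y,t)$ with $\tilde x\in\D$. For the lower bound, note that real stable leaves with the same first letter and different second letters are disjoint, by expansivity, and hence uniformly separated. They therefore cut the graph of $B_w(\cdot,y,t)$ at points whose $x$-coordinates differ by at least $C^{-1}$. Apply the mean value theorem to $A_w(\cdot,y,t)$.
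\end{proof}

We use two consequences of (2), (3) and Cauchy's inequality. If $t$ is real, $y_0\in[-\rho,\rho]$ and $\Delta=A_\xi-A_{\xi'}$ for futures with the same first letter, then
\begin{align}
\sup_{\D\times\U}|\Delta|&\le C|\Delta(y_0,t)|^{1-2\epsilon},\label{e_holder}\\
|\Delta(y,t)-\Delta(y_0,t)|&\le C|y-y_0|\,|\Delta(y_0,t)|\qquad(|y|\le\rho).\label{e_lip}
\end{align}
The same inequalities hold for pasts. If $\hat t$ is strongly dissipative with constant $M$, then
\begin{equation}\label{e_diss}
\ell(w)\ge C^{-1}M^{-|w|}\qquad\text{and hence}\qquad m(w)\le C\ell(w)^{101}.
\end{equation}

\subsection{Thickness}
The \emph{gaps} of a Cantor set $E\subset\R$ are the components of $\R\setminus E$. The set $E$ has \emph{thickness at least} $\tau$ if
\[
\operatorname{dist}(G,G')\ge\tau\min(|G|,|G'|)
\]
for any two distinct gaps which are not both unbounded.

For a horseshoe $K$, let $\tau^{\rm s}(K)$ be the local thickness of the trace of its stable lamination on a local unstable manifold. This is the upper limit of the thicknesses of small pieces of the trace. Define $\tau^{\rm u}(K)$ symmetrically. These numbers are positive. They, and the thickness of a fixed piece bounded by gaps, vary continuously with the map in the $C^2$ topology \cite[Chapter 4]{PT93}.

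\begin{lem}\label{l_piece}
Let $K\subset\Lambda$ be a horseshoe of $f_{\hat t}$ with $\tau^{\rm s}(K)>2\tau$. There are a compact set $\mathcal F$ of futures with a common first letter and a real neighborhood of $\hat t$ with the following property. For every $t$ in this neighborhood, every $y\in[-\rho,\rho]$ and every word $w$ ending with that letter, $\{A_{w\xi}(y,t):\xi\in\mathcal F\}$ is a Cantor set of thickness at least $\tau$. The analogous statement holds for $\tau^{\rm u}$ and pasts.
\end{lem}

\begin{proof}
Let $\mathcal F$ consist of the futures of a small piece of thickness greater than $2\tau$. Its continuation has thickness greater than $2\tau$ for $t$ near $\hat t$. The set in the statement is the image of this piece under the stable holonomy onto the graph of $B_w(\cdot,y,t)$, followed by $A_w(\cdot,y,t)$. The logarithms of the derivatives of these maps are H\"older, uniformly in $w,y,t$. For the holonomy see \cite[Appendix 1]{PT93}; for $A_w$ use Lemma \ref{l_chart}(2) and Cauchy's inequality. If the piece is small enough, ratios of lengths change by a factor less than $2$.
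\end{proof}

The next statement is the main step in Newhouse's theorem on persistent tangencies \cite{N79}, in its form for one-parameter families; see \cite{Ro83} and \cite[Chapter 6]{PT93}.

\begin{thm}[Newhouse]\label{t_N}
Let $(g_\mu)$ be a smooth family of surface diffeomorphisms. Suppose that $g_0$ has an area-contracting saddle fixed point $P$ with a quadratic homoclinic tangency whose splitting function has non-zero derivative at $\mu=0$. For every $\tau>0$ there are $\mu$ arbitrarily close to $0$ such that $g_\mu$ has
\begin{enumerate}[\rm(1)]
\item a horseshoe $K$, homoclinically related to the continuation of $P$, with $\tau^{\rm s}(K)>\tau$;
\item a quadratic tangency between the unstable and stable manifolds of periodic points homoclinically related to the continuation of $P$, whose splitting function has non-zero derivative at $\mu$.
\end{enumerate}
\end{thm}

\section{Four robust families of tangencies}\label{S_tang}

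From here to the end of Section \ref{S_wd}, we assume the hypotheses of Theorem \ref{thmA}. In this section we construct the open set $\mathcal O$.

\subsection{Choice of the horseshoe}
Let $\Lambda_0$ be a horseshoe of $f_{t^\circ}$ containing $P$. Fix $\tau_0>0$ such that its continuation satisfies $\tau^{\rm u}(\Lambda_0)>2\tau_0$ near $t^\circ$, and put
\[
\theta=\frac{\tau_0}{4+2\tau_0},\qquad\kappa=\frac{\theta}{100},\qquad\tau=\frac9{\kappa^2}.
\]
Take a smooth curve through $t^\circ$ along which three of the splitting functions vanish and the fourth has non-zero derivative. Apply Theorem \ref{t_N} along this curve. We obtain $\hat t$, arbitrarily close to $t^\circ$, with a horseshoe $K$ satisfying $\tau^{\rm s}(K)>4\tau$ and with a new tangency.

The new splitting function has non-zero derivative along the curve, while the three remaining ones vanish on it. So these four tangencies are independent at $\hat t$. We index them by $i\in\mathbb Z/4\mathbb Z$.

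Finitely many homoclinically related horseshoes and saddles lie in a common horseshoe \cite{N79}. Let $\Lambda$ be a horseshoe of $f_{\hat t}$ containing $\Lambda_0$, $K$ and the periodic points involved in the four tangencies. We apply Lemma \ref{l_chart} to $\Lambda$.

\subsection{Critical values}
On the $i$th orbit of tangency choose a point and its image under some iterate $f_{\hat t}^{n_i}$, of the forms
\[
\chi_{a_i}\bigl(x_i,B_{\omega_i^\circ}(x_i,\hat t)\bigr)\quad\text{and}\quad\chi_{a_i'}\bigl(A_{\xi_i^\circ}(y_i,\hat t),y_i\bigr),\qquad |x_i|,|y_i|<\rho/2 .
\]
Write $(H_i,G_i)=\chi_{a_i'}^{-1}\circ f_t^{n_i}\circ\chi_{a_i}$. For bounded holomorphic functions $A,B$ on $\D$, consider
\begin{equation}\label{e_Psi}
\Psi(x)=H_i(x,B(x))-A\bigl(G_i(x,B(x))\bigr).
\end{equation}
For $B=B_{\omega_i^\circ}$, $A=A_{\xi_i^\circ}$ and $t=\hat t$, this function has a zero of order exactly two at $x_i$.

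Shrink $\U$ and take $\zeta>0$ small. Suppose that $t\in\U$ and that $B,A$ are within $2\zeta$ of $B_{\omega_i^\circ}(\cdot,t)$, $A_{\xi_i^\circ}(\cdot,t)$ in the supremum norm. Then $\Psi$ has a unique critical point $c(B,A,t)$ in a fixed small disk about $x_i$. Denote its critical value by $V(B,A,t)$. Both $c$ and $V$ are holomorphic in all their arguments, real for real data, and uniformly Lipschitz in $(B,A)$. We abbreviate
\[
V(\omega,\xi,t)=V\bigl(B_\omega(\cdot,t),A_\xi(\cdot,t),t\bigr),\qquad V_i^\circ(t)=V(\omega_i^\circ,\xi_i^\circ,t).
\]

The $V_i^\circ$ vanish at $\hat t$ and have independent differentials there. We apply the inverse function theorem along a fixed four-dimensional subspace, using Cauchy's inequality to compare derivatives. This gives $\zeta'>0$ and a small closed real ball $N\subset\frac12\U$, centered at $\hat t$, with the following property.
\begin{itemize}
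\item[(S)] Let $\Phi_i$ be holomorphic on $\U$, real at real points, with $|\Phi_i-V_i^\circ|\le\zeta'$ for the four values of $i$. For every $t\in N$ there is a real common zero $t'$ of the $\Phi_i$ with $|t'-t|\le C\max_i|\Phi_i(t)|$.
\end{itemize}
We take $\zeta$ so small that all the critical values above are within $\zeta'$ of $V_i^\circ$.

Let $\nu_i$ be the value of $\partial_y(H_i-A_{\xi_i^\circ}\circ G_i)$ at the point of tangency. The differential of $H_i-A_{\xi_i^\circ}\circ G_i$ is non-zero there and vanishes on the tangent line of a graph over the $x$-axis. Hence $\nu_i\ne0$. For real $t$ put
\[
v(\omega)=\nu_iB_\omega(x_i,t),\qquad u(\xi)=A_\xi(y_i,t).
\]

\begin{lem}\label{l_incr}
If $N$ and $\zeta$ are small, then for $t\in N$ and leaves within $\zeta$ of $B_{\omega_i^\circ}$, $A_{\xi_i^\circ}$,
\begin{align*}
V(\omega',\xi,t)-V(\omega,\xi,t)&=(1+e)\bigl(v(\omega')-v(\omega)\bigr),\\
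V(\omega,\xi',t)-V(\omega,\xi,t)&=-(1+e')\bigl(u(\xi')-u(\xi)\bigr),
\end{align*}
where $|e|,|e'|\le\kappa^2/4$.
\end{lem}

\begin{proof}
Put $B_s=(1-s)B_\omega+sB_{\omega'}$. The derivative of a critical value is the derivative of the function at the critical point $c_s$. So
\[
\frac{d}{ds}V(B_s,A_\xi,t)=\partial_y(H_i-A_\xi\circ G_i)(c_s,B_s(c_s))\cdot(B_{\omega'}-B_\omega)(c_s).
\]
As $N$ and $\zeta$ shrink, the first factor tends to $\nu_i$ and $c_s$ tends to $x_i$. The first formula follows from \eqref{e_lip}. When $A$ is interpolated instead, the derivative is $-(A_{\xi'}-A_\xi)$ evaluated at a point which tends to $y_i$. This gives the second formula.
\end{proof}

\subsection{Choice of leaves}
Apply Lemma \ref{l_piece} to the pasts of $\Lambda_0$ and to the futures of $K$, and shrink $N$ accordingly. To the pasts obtained, append a connecting word and a long suffix of $\omega_i^\circ$. To the futures obtained, prepend a long prefix of $\xi_i^\circ$ and a connecting word. This gives compact sets $\mathcal P_i$ and $\mathcal F_i$. Their leaves are as close as we wish to $B_{\omega_i^\circ}$ and $A_{\xi_i^\circ}$ on $\D\times\U$, and in particular within $\zeta$.

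For $t\in N$ the set $v(\mathcal P_i)$ has thickness at least $\tau_0$. By Lemma \ref{l_incr}, for $\omega\in\mathcal P_i$ the Cantor set
\[
E_\omega(t)=\{V(\omega,\xi,t):\xi\in\mathcal F_i\}
\]
has thickness at least $\tau$. Let $r_*>0$ be the minimum of $\operatorname{diam}v(\mathcal P_i)$ over $i$ and $t\in N$. We choose the prefixes after the suffixes, so long that every $E_\omega(t)$ has diameter less than $r_*$.

\begin{dfn}[good pairs]
For $\omega\in\mathcal P_i$, $0<r<r_*$ and $\alpha>0$, the pair $(\omega,r)$ is \emph{$\alpha$-good} at $t\in N$ if every point of $[-r,r]$ is within $\alpha r$ of $E_\omega(t)$.
\end{dfn}

The next lemma is a version of Newhouse's gap lemma, in the spirit of the linking arguments of \cite{CV01,KS17}. It improves $\kappa$ to $\kappa/2$, which leaves room for later changes of $t$.

\begin{lem}\label{l_game}
Let $(\omega,r)$ be $\kappa$-good at $t$. There are $\omega^*\in\mathcal P_i$ and $\xi^*\in\mathcal F_i$ such that
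\[
|v(\omega^*)-v(\omega)|\le r,\qquad V(\omega^*,\xi^*,t)=0,
\]
and $(\omega^*,\kappa^kr)$ is $\kappa/2$-good at $t$ for every $k\ge1$.
\end{lem}

\begin{proof}
There is $\omega'\in\mathcal P_i$ for which $s=v(\omega')-v(\omega)$ satisfies $\theta r/2\le|s|\le r/2$. Otherwise $v(\omega)$ would lie between two gaps of length at least $(1-\theta)r/2$, at distance at most $\theta r$ from each other. They would not both be unbounded, since $r<r_*$. This would give $\theta\ge\tau_0/(2+\tau_0)$, which is false.

Put $r'=\kappa r$, $I_0=[-5r',5r']$ and $I_1=I_0-s$. These intervals lie in $I=[-3r/4,3r/4]$ and are at least $40\kappa r$ apart. By goodness, each gap of $E_\omega(t)$ meeting $I$ has length at most $2\kappa r$.

Call a gap \emph{large} if its length is at least $\kappa r'/4$. Two large gaps meeting $I$ would be at least $\tau\kappa^2r/4>2r$ apart, which is impossible. So at most one large gap meets $I$, and it cannot meet both $I_0$ and $I_1$.

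If no large gap meets $I_0$, put $\omega^1=\omega$. Otherwise put $\omega^1=\omega'$. In the second case every point of $I_1$ is within $\kappa r'/8$ of $E_\omega(t)$. By Lemma \ref{l_incr}, the set $E_{\omega'}(t)$ agrees with $E_\omega(t)+s$ up to an error $\kappa^2|s|/4\le\kappa r'/8$. In both cases every point of $I_0$ is within $\kappa r'/4$ of $E_{\omega^1}(t)$.

In particular $(\omega^1,\kappa r)$ is $\kappa$-good, and we can iterate. We get $\omega^k$ such that every point of $[-5\kappa^kr,5\kappa^kr]$ is within $\kappa^{k+1}r/4$ of $E_{\omega^k}(t)$, and
\[
|v(\omega^{k+1})-v(\omega^k)|\le\kappa^kr/2 .
\]
The limit $\omega^*$ satisfies $|v(\omega^*)-v(\omega^k)|\le\kappa^kr$ for $k\geq0$, where $\omega^0=\omega$. By Lemma \ref{l_incr} again, $(\omega^*,\kappa^kr)$ is $\kappa/2$-good for $k\ge1$. Letting $k\to\infty$ shows that $0\in E_{\omega^*}(t)$.
\end{proof}

\begin{prop}\label{p_O}
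If the suffixes and prefixes are long enough, there is a non-empty open set $\mathcal O\subset\operatorname{Int}N$ such that, at every $t\in\mathcal O$, there is a $\kappa$-good pair for each of the four indices $i$.
\end{prop}

\begin{proof}
Fix $\omega\in\mathcal P_i$ for each $i$. The endpoints of the convex hull of $E_\omega(t)$ are given by two futures which do not depend on $t\in N$, since the leaves are disjoint and move continuously. So the midpoint of the hull extends holomorphically to $\U$. It is as close to $V_i^\circ$ as we wish.

By (S), the four midpoints vanish at some $t\in\operatorname{Int}N$. There the hull is an interval $[-2r,2r]$ with $r<r_*$. Comparison with the unbounded gaps shows that every bounded gap has length at most $4r/\tau<\kappa r/2$. Hence $(\omega,r)$ is $\kappa$-good at all nearby parameters.
\end{proof}

\section{Selection of codes and of the parameter}\label{S_sel}

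Fix $t_*\in\mathcal O$. We now construct a chain of codes whose mismatches are very small at a parameter $t_\infty$ close to $t_*$. For a small $\eta>0$ put
\[
\eta_j=\eta^{(4/3)^j}\qquad(j\ge-3).
\]
The constants $C$ do not depend on $j$ or $\eta$, so they can be absorbed by a slight change of exponent. The $j$th step uses the tangency with index $j$ modulo $4$.

\subsection{Codes with free parts}
Suppose that $(\omega_j,\xi_j)\in\mathcal P_j\times\mathcal F_j$ has been chosen for $-3\le j\le J+1$, and write $V_j(t)=V(\omega_j,\xi_j,t)$. Let $F_j$ be the shortest prefix of $\xi_j$ with $\ell(F_j)\le\eta_j$. Let $Y_j$ be the shortest suffix of $\omega_j$ with $m(Y_j)\le\eta_j$. For $1\le j\le J$ put
\[
W_j=F_j\,\Gamma_j\,Z_j\,\Gamma_j'\,Y_{j+1}.
\]
Here $\Gamma_j,\Gamma_j'$ are connecting words of bounded length. The \emph{free part} $Z_j$ is any word with
\[
|Z_j|=\left\lfloor\frac{\log(1/\eta_j)}{200\log M}\right\rfloor .
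\]

We have $\ell(F_j)\asymp\eta_j$ and $m(Y_j)\asymp\eta_j$. By \eqref{e_diss},
\[
\ell(Z_j)\ge C^{-1}\eta_j^{1/200},\qquad \ell(Y_{j+1})\ge C^{-1}\eta_{j+1}^{1/100}.
\]
Since $(1+\frac1{200}+\frac4{300})(1+\epsilon)<1.02$, Lemma \ref{l_chart}(2) gives, for $t\in\U$,
\begin{equation}\label{e_W}
\begin{gathered}
\eta_j^{1.02}\le\ell_t(W_j)\le C\eta_j^{0.999},\qquad m_t(W_j)\le C\eta_j^{100},\\
|W_j|\le C\log(1/\eta_j).
\end{gathered}
\end{equation}

Put $\beta_1=B_{\omega_1}(\cdot,t)$, and $\beta_j=B_{W_{j-1}}(\cdot,0,t)$ for $2\le j\le J+1$. Define functions of $t\in\U$ by descending induction on $j$. Start from $c_{J+1}^J=c(\beta_{J+1},A_{\xi_{J+1}},t)$, and for $1\le j\le J$ put
\[
\alpha_j^J=A_{W_j}(c_{j+1}^J,\cdot,t),\qquad c_j^J=c(\beta_j,\alpha_j^J,t),\qquad\Phi_j^J=V(\beta_j,\alpha_j^J,t).
\]
For $j\le0$ put $\Phi_j^J=V_j$. Thus $\Phi_j^J$ is the \emph{mismatch} between the tip of the $j$th fold and the curve which $W_j$ carries to the next critical point.

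\begin{lem}\label{l_Phi}
For small $\eta$, these functions are well defined and holomorphic on $\U$, and real at real points. For $j\le J$,
\begin{equation}\label{e_PhiV}
|\Phi_j^J-V_j|\le\eta_j^{0.995}.
\end{equation}
Once $(\omega_{J+2},\xi_{J+2})$ has also been chosen, we have, for $1\le j\le J$,
\begin{equation}\label{e_PhiPhi}
|\Phi_j^{J+1}-\Phi_j^J|+|c_j^{J+1}-c_j^J|\le\eta_{J+2}^{1.3}.
\end{equation}
\end{lem}

\begin{proof}
The word $W_j$ begins with $F_j$, and $W_{j-1}$ ends with $Y_j$. By Lemma \ref{l_chart}(3), the functions $\alpha_j^J$ and $\beta_j$ are within $C\eta_j^{0.999}$ of $A_{\xi_j}$ and $B_{\omega_j}$. So the definitions make sense, and \eqref{e_PhiV} follows from the Lipschitz property of $V$.

In the same way $|c_{J+1}^{J+1}-c_{J+1}^J|\le C\eta_{J+1}^{0.999}$. For $j\le J$, the Lipschitz property and \eqref{e_W} bound the left side of \eqref{e_PhiPhi} by
\[
C\eta_j^{0.999}\,|c_{j+1}^{J+1}-c_{j+1}^J| .
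\]
Since $C\eta_j^{0.999}<1$, it is at most $C(\eta_J\eta_{J+1})^{0.999}$. Finally $\eta_J\eta_{J+1}=\eta_{J+2}^{21/16}$, and $0.999\cdot\frac{21}{16}>1.3$.
\end{proof}

\subsection{The induction}
We now choose the leaves and the parameters alternately.

\begin{prop}\label{p_ind}
For small $\eta$, and for any choice of the free parts, there are pairs $(\omega_j,\xi_j)$, numbers $r_j\in(\kappa\eta_j^{0.9},\eta_j^{0.9}]$ and parameters $t_J\in\mathcal O$, with $t_J=t_*$ for $J\le0$, such that:
\begin{enumerate}[\rm(1)]
\item $V_j(t_{j-2})=0$, and $(\omega_j,r_j)$ is $\kappa/2$-good at $t_{j-2}$, for $j\ge-3$;
\item $|V_j-V_{j-4}|\le\eta_{j-4}^{0.89}$ on $\U$, for $j\ge1$;
\item $\Phi_j^J(t_J)=0$ for $J-3\le j\le J$, and $|t_J-t_{J-1}|\le\eta_J^{0.99}$, for $J\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition \ref{p_O} and Lemma \ref{l_game} at $t_*$ to the four indices. Use the resulting pairs for $-3\le j\le1$, with the same pair for $j=-3$ and $j=1$. For small $\eta$, suitable $r_j$ can be found among the scales given by the lemma. Then (1) and (2) hold for $j\le1$, and (3) holds for $J=0$.

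Let $J\ge0$. Assume (1) and (2) up to the index $J+1$, and (3) up to the index $J$.

\smallskip\noindent\emph{Step 1: goodness survives.}
Put $j=J-2$. We claim that $(\omega_j,r_j)$ is $\kappa$-good at $t_J$. By \eqref{e_PhiV} and (3),
\begin{equation}\label{e_Vj}
|V_j(t_J)|\le\eta_j^{0.995}.
\end{equation}
Let $\xi\in\mathcal F_j$ satisfy $|V(\omega_j,\xi,t_{j-2})|\le2r_j$. By Lemma \ref{l_incr}, $|u(\xi)-u(\xi_j)|\le3r_j$ at $t_{j-2}$. By \eqref{e_holder}, the function $V(\omega_j,\xi,\cdot)-V_j$ is therefore bounded by $\eta_j^{0.89}$ on $\U$.

We have $|t_J-t_{j-2}|\le2\eta_{j-1}^{0.99}$ and $V_j(t_{j-2})=0$. Cauchy's inequality and \eqref{e_Vj} give
\[
|V(\omega_j,\xi,t_J)-V(\omega_j,\xi,t_{j-2})|\le\eta_j^{0.995}+C\eta_j^{0.89}\eta_{j-1}^{0.99}\le\kappa r_j/2 .
\]
Together with (1), this proves the claim.

\smallskip\noindent\emph{Step 2: the next pair of leaves.}
Apply Lemma \ref{l_game} to $(\omega_j,r_j)$ at $t_J$, and call the result $(\omega_{J+2},\xi_{J+2})$. Take $r_{J+2}=\kappa^kr_j$ in the required interval; then $k\ge1$. This gives (1) for the index $J+2$.

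At $t_J$ we have $|v(\omega_{J+2})-v(\omega_j)|\le r_j$. Lemma \ref{l_incr} and \eqref{e_Vj} give $|V(\omega_{J+2},\xi_j,t_J)|\le3r_j$, and then $|u(\xi_{J+2})-u(\xi_j)|\le4r_j$. Now \eqref{e_holder} gives (2) for the index $J+2$. The word $W_{J+1}$ and the functions $\Phi_k^{J+1}$ are now defined.

\smallskip\noindent\emph{Step 3: the cancellation.}
We claim that
\begin{equation}\label{e_cancel}
|V_{J+1}(t_J)|\le\eta_{J+1}.
\end{equation}
For $J=0$ the left side vanishes. Let $J\ge1$. We know that $V_{J+1}(t_{J-1})=0$, but the step from $t_{J-1}$ to $t_J$ may be much longer than $\eta_{J+1}$. The point is that this step almost preserves $\Phi_{J-3}^J$, and that $V_{J+1}$ is close to this function.

Put $R=V_{J+1}-\Phi_{J-3}^J$. By (2) and \eqref{e_PhiV}, $|R|\le2\eta_{J-3}^{0.89}$ on $\U$. By (3), $\Phi_{J-3}^J(t_J)=0$ and $\Phi_{J-3}^{J-1}(t_{J-1})=0$. Hence
\[
V_{J+1}(t_J)=R(t_J)-R(t_{J-1})-\bigl(\Phi_{J-3}^J-\Phi_{J-3}^{J-1}\bigr)(t_{J-1}).
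\]
The last term vanishes if $J\le3$, and is bounded by \eqref{e_PhiPhi} otherwise. Cauchy's inequality gives
\[
|V_{J+1}(t_J)|\le C\eta_{J-3}^{0.89}\eta_J^{0.99}+\eta_{J+1}^{1.3}.
\]
Since $0.89\cdot\frac{81}{256}+0.99\cdot\frac34>1.02$, this proves \eqref{e_cancel}.

\smallskip\noindent\emph{Step 4: the next parameter.}
By \eqref{e_PhiV} and \eqref{e_cancel}, $|\Phi_{J+1}^{J+1}(t_J)|\le2\eta_{J+1}^{0.995}$. For $J-2\le k\le J$, (3) and \eqref{e_PhiPhi} give $|\Phi_k^{J+1}(t_J)|\le\eta_{J+2}^{1.3}$. These four functions belong to the four different indices modulo $4$. So (S) gives a real common zero $t_{J+1}$ with
\[
|t_{J+1}-t_J|\le C\eta_{J+1}^{0.995}\le\eta_{J+1}^{0.99}.
\]
The sum of all the steps is at most $2\eta_1^{0.99}$, so $t_{J+1}\in\mathcal O$ for small $\eta$.
\end{proof}

Let $t_\infty=\lim t_J$. It tends to $t_*$ as $\eta\to0$. For $j\geq1$, the real limits
\[
c_j=\lim_{J\to\infty}c_j^J(t_\infty),\qquad\Phi_j=\lim_{J\to\infty}\Phi_j^J(t_\infty)
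\]
exist by \eqref{e_PhiPhi}. By continuity, they are the critical point and the critical value of the function \eqref{e_Psi} with
\[
B=\beta_j,\qquad A=A_{W_j}(c_{j+1},\cdot,t_\infty),\qquad t=t_\infty .
\]
We have $\Phi_j^{j+3}(t_{j+3})=0$ and $|t_\infty-t_{j+3}|\le2\eta_{j+4}^{0.99}$. Since $0.99\cdot\frac{256}{81}>3.128$, we conclude that
\begin{equation}\label{e_final}
|\Phi_j|\le C\eta_{j+4}^{0.99}+2\eta_{j+5}^{1.3}\le\eta_j^{3.12}.
\end{equation}

\section{Construction of wandering components}\label{S_wd}

In this section $f=f_{t_\infty}$, and we omit the parameter from the notation.

\subsection{Contracting domains}
For $j\ge2$ put $s_j=\eta_j^{1.56}$ and
\[
D_j=\bigl\{\chi_{a_j}(x,B_{W_{j-1}}(x,y)):|x-c_j|<s_j,\ |y|<1\bigr\}.
\]
Since $\partial_yB_{W_{j-1}}\ne0$, this is a connected open subset of $\C^2$. It meets $\R^2$. By \eqref{e_W}, its diameter is at most $Cs_j$.

\begin{prop}\label{p_dom}
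For small $\eta$ and all $j\ge2$, we have $f^{n_j+|W_j|}(D_j)\subset D_{j+1}$. After its first $n_j$ iterates, each point of $D_j$ follows the word $W_j$. All the intermediate images of $D_j$ lie in a fixed bounded set and have diameter at most $Cs_j$.
\end{prop}

\begin{proof}
Let $z=\chi_{a_j}(x,B_{W_{j-1}}(x,y))\in D_j$, and write $f^{n_j}(z)=\chi_{a_j'}(H,G)$. Then $|G|<\rho$.

If $y=0$, then $H-A_{W_j}(c_{j+1},G)$ is the value at $x$ of a function with critical point $c_j$ and critical value $\Phi_j$. Changing $y$ alters this quantity by at most $Cm_{t_\infty}(W_{j-1})$. By \eqref{e_W} and \eqref{e_final},
\[
|H-A_{W_j}(c_{j+1},G)|\le|\Phi_j|+Cs_j^2+C\eta_{j-1}^{100}\le C\eta_j^{3.12}.
\]

The derivative of $A_{W_j}(\cdot,G)$ has modulus comparable to $\ell_{t_\infty}(W_j)$ on $\D$. By Cauchy's inequality, its second derivative near $c_{j+1}$ is at most $C\ell_{t_\infty}(W_j)$. Hence the image of the disk $|x'-c_{j+1}|<s_{j+1}$ contains a disk about $A_{W_j}(c_{j+1},G)$ of radius
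\[
C^{-1}\ell_{t_\infty}(W_j)\,s_{j+1}\ge C^{-1}\eta_j^{1.02+2.08}=C^{-1}\eta_j^{3.10}.
\]
So $H=A_{W_j}(x',G)$ for some $x'$ with $|x'-c_{j+1}|<s_{j+1}$. By Lemma \ref{l_chart}(1), the point $f^{n_j}(z)$ follows $W_j$ and arrives at
\[
\chi_{a_{j+1}}\bigl(x',B_{W_j}(x',G)\bigr)\in D_{j+1}.
\]

As $z$ ranges over $D_j$, the pair $(x',G)$ ranges over a subset of $(\rho\D)^2$ of diameter at most $Cs_j$. Each point of the orbit segment is a holomorphic function of $(x',G)\in\D^2$, with a bound independent of $j$ and of the time. Cauchy's inequality gives the diameter bound.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
We use the free parts to prescribe the statistics. Fix two distinct periodic orbits $Q_0,Q_1$ in $\Lambda$. Let $Z_j$ follow $Q_0$ for even $j$ and $Q_1$ for odd $j$.

By Proposition \ref{p_dom}, $D_2\subset K^+$ and $\operatorname{diam}f^n(D_2)\to0$. Let $\Omega$ be the component of the interior of $K^+$ containing $D_2$. The iterates of a H\'enon map are locally uniformly bounded on $K^+$ \cite{FM89}. Every limit of iterates on $\Omega$ is constant on $D_2$, hence on $\Omega$. Therefore
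\begin{equation}\label{e_asym}
\|f^n(z)-f^n(z')\|\to0\qquad(z,z'\in\Omega).
\end{equation}

Let $z\in D_2$, and suppose that the measures $\mu_n=\frac1n\sum_{k<n}\delta_{f^k(z)}$ converge to some $\mu$. Let $[k_j,k_j')$ be the time interval in which the orbit follows $Z_j$. By \eqref{e_W} and the geometric growth of $\log(1/\eta_j)$,
\[
k_j'\le C\log(1/\eta_j)\le C(k_j'-k_j).
\]
It follows that the averages
\[
\frac1{k_j'-k_j}\sum_{k_j\le k<k_j'}\delta_{f^k(z)}=\frac{k_j'\mu_{k_j'}-k_j\mu_{k_j}}{k_j'-k_j}
\]
also converge to $\mu$. By Lemma \ref{l_chart}(1), along even $j$ they converge to the invariant probability on the continuation of $Q_0$, and along odd $j$ to that on the continuation of $Q_1$. This is a contradiction. By \eqref{e_asym}, every point of $\Omega$ has historic behavior.

Suppose that the images of $\Omega$ are not pairwise disjoint. Since $f$ permutes the components of the interior of $K^+$, we have $f^k(\Omega)=\Omega$ for some $k\ge1$. By \eqref{e_asym}, $\|f^{n+k}(z)-f^n(z)\|\to0$. So the orbit of $z$ accumulates only on fixed points of $f^k$, of which there are finitely many \cite{FM89}. It therefore converges to a periodic orbit, which contradicts historic behavior.

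Thus $\Omega$ is a historic wandering component of $f_{t_\infty}$. The parameter $t_*\in\mathcal O$ was arbitrary, and $t_\infty\to t_*$ as $\eta\to0$. Finally, $\mathcal O\subset N$ can be taken arbitrarily close to $t^\circ$. \qed

\section{Proof of Theorem \ref{thmB}}\label{S_B}

We find a parameter satisfying the hypotheses of Theorem \ref{thmA}. Three tangencies come from critical points of a polynomial, and the fourth comes from the Jacobian.

\subsection{Three critical relations}
Let $d\ge4$, and let $T$ be the Chebyshev polynomial defined by $T(2\cos\vartheta)=2\cos d\vartheta$. For $k=1,2,3$, the point $c_k=2\cos(k\pi/d)$ is a non-degenerate critical point with $T(c_k)=2(-1)^k$.

Put $\vartheta_0=2\pi/(d+1)$. Then $q=2\cos\vartheta_0$ is a fixed point with multiplier $\lambda=-d$. The function $L(s)=2\cos(\vartheta_0+s)$ satisfies
\[
L(0)=q,\qquad L(\lambda s)=T(L(s)),
\]
and $L'(s)\ne0$ whenever $s$ is real and $|L(s)|<2$. The iterated preimages of $q$ are dense in $[-2,2]$, and none of them is critical.

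Choose real numbers $s_0,\dots,s_4$ as follows. The point $q'=L(s_0)$ is a preimage of $q$ other than $q$. For $k=1,2,3$ we have $L(s_k)=c_k$. Finally $L(s_4)=c_3$ and
\begin{equation}\label{e_two}
L(s_3/\lambda)\ne L(s_4/\lambda).
\end{equation}
The last choice is possible because $c_3$ has $d$ distinct preimages in $(-2,2)$.

For polynomials $h$ of degree at most two, put
\[
p_h(x)=T(x)+(x^2-4)h(x).
\]
For small $h$ this has degree $d$. The objects $c_k,q,q',\lambda,L,s_k$ have analytic continuations, and \eqref{e_two} persists. Since $p_h(\pm2)=T(\pm2)$, the point $2$ remains a repelling fixed point. The point $-2$ is a repelling fixed point if $d$ is odd, and a non-critical preimage of $2$ if $d$ is even.

Pull back a preimage of $q$ repeatedly by the local inverse branch at $2$ or $-2$. If $d$ is even and $k$ is odd, pull back once more by the branch taking $2$ to $-2$. We obtain iterated preimages $q_{k,n}(h)$ of $q(h)$, whose orbits contain no critical point. They converge to $2(-1)^k$ as $n\to\infty$, uniformly on a complex neighborhood of $h=0$.

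The map
\[
h\longmapsto\bigl(p_h(c_k(h))-2(-1)^k\bigr)_{k=1,2,3}
\]
vanishes at $0$. Its derivative there is $h\mapsto((c_k^2-4)h(c_k))_{k}$, which is invertible. So for a large $n$, which we now fix, there is a small real $h_1$ which is a non-degenerate solution of
\begin{equation}\label{e_three}
p_h(c_k(h))=q_{k,n}(h),\qquad k=1,2,3 .
\end{equation}

\subsection{The fourth tangency}
Consider $f(x,y)=(p_h(x)-by,x)$ for $(h,b)$ near $(h_1,0)$, including $b=0$. Let $P$ be the fixed point near $(q,q)$, and let $\lambda$ now denote its unstable eigenvalue. Its unstable manifold has the parametrization
\[
s\mapsto(X(s),X(s/\lambda)),\qquad X(\lambda s)=p_h(X(s))-bX(s/\lambda),
\]
where $X$ is holomorphic in $(s,h,b)$ and equals $L$ at $b=0$.

The preimage of a graph $x=\widetilde S(y)$ over $|y|<3$ is obtained by solving $p_h(x)-by=\widetilde S(x)$. Near $q$ this operation is a contraction, and its fixed point is the local stable manifold of $P$. Pulling back finitely many times gives graphs $x=S_k(y)$ and $x=S'(y)$ in $W^{\rm s}(P)$. They are holomorphic in $(y,h,b)$, and at $b=0$ they equal $q_{k,n}(h)$ and $q'(h)$. Since $L'(s_0)\ne0$, the graph of $S'$ gives a transverse homoclinic point for small real $b\ne0$.

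Put $S_4=S_3$. For $k=1,\dots,4$, the image of the point of $W^{\rm u}(P)$ with parameter $s$ lies on the graph of $S_k$ exactly when
\begin{equation}\label{e_split}
p_h(X(s))-bX(s/\lambda)-S_k(X(s))=0 .
\end{equation}
The left side has a non-degenerate critical point near $s_k$. Let $\Theta_k(h,b)$ be its critical value.

At $b=0$, we have $\Theta_k=p_h(c_k(h))-q_{k,n}(h)$ for $k\le3$, and $\Theta_4=\Theta_3$. Differentiate \eqref{e_split} in $b$ at the critical point, using $p_h'(c_3)=0$ and the fact that $S_3$ is constant at $b=0$. For $k=3,4$ this gives
\[
\partial_b\Theta_k(h,0)=-L(s_k/\lambda)-\partial_bS_3(c_3).
\]
By \eqref{e_two}, $\partial_b(\Theta_4-\Theta_3)(h_1,0)\ne0$. Together with \eqref{e_three}, this shows that $(h_1,0)$ is a non-degenerate zero of $(\Theta_1,\dots,\Theta_4)$.

It remains to move this zero off the hyperplane $b=0$. Pull back $S'$ a large number $l$ of times by the inverse branch fixing $q$. Then pull back along the branches which lead from the local stable manifold to $S_3$. We obtain graphs $S^{(l)}$ in $W^{\rm s}(P)$ which converge to $S_3$, uniformly on a fixed complex neighborhood of the parameter $(h_1,0)$. At $b=0$, the function $S^{(l)}$ is a constant different from $q_{3,n}(h)$, because $q'\ne q$ and inverse branches are injective.

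Define $\Theta_4^{(l)}$ as we defined $\Theta_4$, with $S^{(l)}$ in place of $S_4$. For large $l$, the map $(\Theta_1,\Theta_2,\Theta_3,\Theta_4^{(l)})$ has a real non-degenerate zero $(h^{(l)},b^{(l)})$, which tends to $(h_1,0)$. We have $b^{(l)}\ne0$, since $\Theta_4^{(l)}-\Theta_3$ does not vanish at $b=0$. At this parameter, $P$ has four independent quadratic homoclinic tangencies.

Finally, let $p$ be any real polynomial of degree $d$ close to $T$, and let $|b|<1$. Then $|p(x)|>2|x|$ for real $|x|\ge3$. The relation $p(x_j)=x_{j+1}+bx_{j-1}$ shows that every bounded full real orbit lies in $[-3,3]^2$. On this square $\|Df\|$ is bounded by a constant $M$ independent of $l$. Since $b^{(l)}\to0$, the parameter $(p_{h^{(l)}},b^{(l)})$ is strongly dissipative for large $l$. Theorem \ref{thmA} applies and proves Theorem \ref{thmB}. \qed

\end{document}
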